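\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{natbib}
\newtheoremstyle{mathfin}{3pt}{3pt}{\itshape}{}{\sc}{.}{.5em}{}
\theoremstyle{mathfin}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\begin{document}
\title[A general proof of Ross's conjecture]{A general proof of Ross's
conjecture: The implied volatility surface can never move by parallel shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ross's conjecture, that an arbitrage-free implied volatility surface cannot
move by parallel shifts, is proved for an arbitrary positive martingale. It is
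enough that the shifts are parallel at long maturities only, or at short
maturities only. All continuous time models whose implied variance moves by
parallel shifts are determined. The Dybvig-Ingersoll-Ross Theorem is extended
to the whole long smile: its centre can never fall and its wings can never
rise.
\end{abstract}

\maketitle

\section{Introduction}

Which movements of a term structure are compatible with the absence of
arbitrage? For bonds, \citet*{DIR} found that long rates can never fall. A
general proof is due to \citet*{HKT}, and refinements to \citet*{GS} and
\citet*{KP}. Upward movements are possible: in the example of \citet*{ISW},
which closes the note of \citet*{HKT}, the whole yield curve moves up by
parallel shifts at the jumps of a Poisson process. Ross conjectured that
options behave differently, namely that the implied volatility $\Sigma_t$, as a
function of log-moneyness $k$ and time to maturity $\tau$, can satisfy
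\begin{equation}\label{P}
\Sigma_t(k,\tau)=\Sigma_0(k,\tau)+\xi_t
\end{equation}
only with $\xi=0$. Such a shift is the scenario behind vega hedging, and it
resembles the leading factor observed in option markets, see \citet*{CF}.

The conjecture is studied in \citet*{RT}. There the argument of \citet*{HKT} is
adapted to show that long implied volatilities can never fall, so that $\xi$ is
non-decreasing. The conclusion $\xi=0$ is then obtained under an additional
condition, a subadditivity inequality for logarithmic moments of the
underlying. For $\xi\geq0$ the opposite inequality holds automatically, so some
further mechanism is needed to exclude upward shifts in general. That the
matter is delicate is seen from an example in the same paper, in which the
implied \emph{variance} does move by parallel shifts,
\begin{equation}\label{V}
\Sigma_t(k,\tau)^2=\Sigma_0(k,\tau)^2+\xi_t .
\end{equation}

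We prove the conjecture with no condition on moments, jumps or the initial
surface (Theorem~\ref{ross}). Three dates and long maturities suffice, in
discrete or continuous time. In continuous time the conjecture also holds if
\eqref{P} is imposed only on arbitrarily short maturities, where no argument
about long rates is available. We then find all continuous time solutions of
\eqref{V} (Theorem~\ref{variance}): apart from the models in which nothing
moves, there is only the Black-Scholes model with linearly increasing variance.
The mechanism at the long end is a second Dybvig-Ingersoll-Ross inequality,
which acts in the wings of the smile and points in the opposite direction. It
also excludes shifts that are merely asymptotically parallel, under a growth
condition whose order is sharp (Theorems~\ref{smile} and~\ref{cubic}).

\section{Implied Volatility models}

Let $S$ be a strictly positive martingale with $S_0=1$ on a filtered
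probability space $(\Omega,\F,(\F_t),Q)$, with $\F_0$ trivial. It represents a
forward price under a pricing measure. Time runs through $\mathbb N$ or
$\R_{\geq0}$, and in the second case $S$ has right-continuous paths. We write
$R_{s,t}=S_t/S_s$. A put with strike $S_te^{-k}$ and time to maturity $\tau>0$
costs, per unit of strike,
\[
p_t(k,\tau)=E\big((1-e^kR_{t,t+\tau})^+\,\big|\,\F_t\big),
\]
computed from a regular conditional distribution. (The sign convention for $k$
is immaterial in \eqref{P} and \eqref{V}.) The price is continuous in $k$ and
non-decreasing in $\tau$. Conditioning gives
\begin{equation}\label{tower}
p_s(k,\tau+h)=E\big(p_t(k+\log R_{s,t},\tau)\,\big|\,\F_s\big),\qquad t=s+h,
\end{equation}
and from $1-p_t(k,\tau)=E(1\wedge e^kR_{t,t+\tau}|\F_t)$ we get
\begin{equation}\label{slope}
1-p_t(k,\tau)\leq1-p_t(k',\tau)\leq e^{k'-k}(1-p_t(k,\tau)),\qquad k\leq k'.
\end{equation}

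\subsection{The Black-Scholes function}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function,
and put
\[
d(k,v)=\frac v2-\frac kv,\qquad
g(k,v)=\phi(k/v)e^{-v^2/8}=e^{-k/2}\phi(d(k,v)).
\]
The Black-Scholes price $B(k,w)=\Phi(d(k,w))-e^k\Phi(d(k,w)-w)$ satisfies
\begin{equation}\label{BS}
B(k,w)=(1-e^k)^++\int_0^w\phi(d(k,v))\,dv=1-\int_w^\infty\phi(d(k,v))\,dv .
\end{equation}
The total implied volatility $w_t\in[0,\infty)$ and the implied volatility
$\Sigma_t$ are defined by
\[
p_t(k,\tau)=B(k,w_t(k,\tau)),\qquad w_t(k,\tau)=\sqrt\tau\,\Sigma_t(k,\tau).
\]
By Mills' inequality,
\begin{equation}\label{parabola}
\lim_{k\to\infty}B(k,\sqrt{2k}+y)=\Phi(y)\qquad\text{for } y\in\R .
\end{equation}
Hence $p_t(k,\tau)\to0$ as $k\to\infty$ is equivalent to
$\sqrt{2k}-w_t(k,\tau)\to\infty$, a known fact, see \citet*{Lee} and
\citet*{RT}. On a finite horizon $T$, replacing $S$ by $1/S$ and $Q$ by
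$S_T\cdot Q$ turns $w_t(k,\tau)$ into $w_t(-k,\tau)$. We refer to this as
put-call symmetry.

The third part of the next lemma is the result of \citet*{RT} mentioned above,
in the form that we need. The first two parts are in the spirit of \citet*{Teh}.

\begin{lemma}\label{atm}
Let $t=s+h$, $A\in\F_t$ and $q=E((1\wedge R_{s,t})1_A|\F_s)$. Let $v\geq0$ be
$\F_s$-measurable.
\begin{enumerate}
\item If $w_t(0,\tau)\leq v$ on $A$, then
$w_s(0,\tau+h)^2\leq v^2+8\log(1/q)$ on $\{q>0\}$.
\item If $w_t(0,\tau)\geq v$ on $G\in\F_s$, then
$w_s(0,\tau+h)^2\geq v^2-8\log2$ on $G$.
\item If $\eps>0$ and $\Sigma_t(0,\tau)^2\leq\Sigma_s(0,\tau)^2-\eps$ on $A$
for a sequence $\tau\to\infty$, then $Q(A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U(x)=1-B(0,\sqrt x)=\frac12\phi(0)\int_x^\infty y^{-1/2}e^{-y/8}dy$
satisfies $0<U(x+\delta)\leq e^{-\delta/8}U(x)$ for $\delta\geq0$. By
\eqref{tower} and \eqref{slope},
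\[
E\big((1\wedge R_{s,t})U(w_t(0,\tau)^2)\big|\F_s\big)\leq U(w_s(0,\tau+h)^2)
\leq E\big((1\vee R_{s,t})U(w_t(0,\tau)^2)\big|\F_s\big).
\]
This gives (1), and also (2), since $E(1\vee R_{s,t}|\F_s)\leq2$. In case (3)
it gives
\[
U(w_s(0,\tau)^2)\geq U(w_s(0,\tau+h)^2)\geq q\,e^{\eps\tau/8}\,U(w_s(0,\tau)^2)
\]
along the sequence, so $q=0$.
\end{proof}

\subsection{Parallel shifts}

The relations \eqref{P} and \eqref{V} are understood almost surely for each
$(t,k,\tau)$ in question. Then $\xi$ is adapted and $\xi_0=0$. If either of
them holds for all large $\tau$, Lemma~\ref{atm}(3) shows $\xi_s\leq\xi_t$ for
$s\leq t$. If they hold with $\xi=0$ for all $t,k,\tau$, the conditional law of
$R_{t,t+\tau}$ is that of $S_\tau$, so $\log S$ has stationary independent
increments. This is the sticky delta case of \citet*{Bal}.

We call the closure $\X$ of the union of the supports of the $\xi_t$ the set of
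\emph{states}. It is bounded below, because $\Sigma_t\geq0$. A closed condition
on a real number that is satisfied almost surely by every $\xi_t$ is satisfied
by every state.

A smile is \emph{flat} if it does not depend on $k$, and then we omit this
argument. Rigidity results for flat smiles go back to \citet*{HK06,HK08}. We
need the following elementary one.

\begin{lemma}\label{flat}
Let $t=s+h$. If the smiles $w_s(\cdot,h)$, $w_s(\cdot,h+\tau)$ and
$w_t(\cdot,\tau)$ are flat, then $V=w_t(\tau)^2$ satisfies
\begin{gather*}
E(V|\F_s)=w_s(h+\tau)^2-w_s(h)^2,\\
\Var(V|\F_s)=4\Cov(\log R_{s,t},V|\F_s)\leq16\,w_s(h)^2 .
\end{gather*}
In particular, if each of $\Sigma_s$ and $\Sigma_t$ is constant on
$\R\times\{h,2h,3h\}$, the two constants agree a.s.
\end{lemma}

\begin{proof}
A flat smile $w$ means that the log-return is conditionally normal with mean
$-w^2/2$ and variance $w^2$. Thus $Y=\log R_{s,t}$ and $Y'=\log R_{t,t+\tau}$
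are square integrable given $\F_s$, with $E(Y'|\F_t)=-V/2$ and
$\Var(Y'|\F_t)=V$. The conditional mean of $Y+Y'$ gives the first identity. Its
conditional variance is
\[
w_s(h+\tau)^2=E(V|\F_s)+\Var(Y-V/2\,|\F_s),
\]
so $\Var(Y-V/2\,|\F_s)=\Var(Y|\F_s)$. This is the second identity, and the bound
follows from the Cauchy-Schwarz inequality. In the last statement
$V=\tau\Sigma_t^2$, so $\tau\Var(\Sigma_t^2|\F_s)$ has the same value for
$\tau=h$ and $\tau=2h$. It therefore vanishes, and the first identity gives
$\Sigma_t=\Sigma_s$.
\end{proof}

\section{Implied Volatility never moves by parallel shifts}

\begin{theorem}\label{ross}
\begin{enumerate}
\item Let time be discrete or continuous, and $h>0$. If \eqref{P} holds for
$t=h,2h,3h$, all $k\geq0$ and all $\tau$ above some $\tau_0$, then
$\xi_h=\xi_{2h}=0$ a.s.
\item Let time be continuous, and $\tau_1>0$. If \eqref{P} holds for all
$t\geq0$, all $k\in\R$ and all $\tau\leq\tau_1$, then $\xi_t=0$ a.s.\ for every
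$t$.
\end{enumerate}
In particular, if \eqref{P} holds for all $t$, $k$ and $\tau$, then $\xi=0$ and
$\log S$ has stationary independent increments.
\end{theorem}

\subsection{Long maturities}

The proof of the first part rests on the next lemma. Above the parabola
$w=\sqrt{2k}$ the quantity $1-B$ is small, and its expectation is governed by
the scenarios of lowest volatility, just as a long bond price is governed by
the scenarios of lowest rates. Below the parabola $B$ itself is small, and the
scenarios of highest volatility take over. It is essential that the constant
$M$ depends neither on the strike nor on the maturity.

\begin{lemma}\label{key}
Let $t=s+h$, $A\in\F_t$, $a\geq0$, and put
\[
q=Q\big(A\cap\{|\log R_{s,t}|\leq a\}\,\big|\,\F_s\big),\qquad
M=\sqrt{2a}+\sqrt{16a+8\log(1/q)} .
\]
For all numbers $k\geq0$, $v\geq0$ and $\tau>0$ the following holds a.s.\ on
$\{q>0\}$.
\begin{enumerate}
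\item If $w_t(k+a,\tau)\leq v$ on $A$, then
$w_s(k,\tau+h)\leq\max(v,\sqrt{2k})+M$.
\item If $w_t(k+a,\tau)\geq v$ on $A$, then
$w_s(k,\tau+h)\geq\min(v,\sqrt{2k})-M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w_s(k,\tau+h)$ and $\eta=\sqrt{2(k+a)}-\sqrt{2k}\leq\sqrt{2a}$.

(1) Let $v'=\max(v,\sqrt{2(k+a)})$. By \eqref{tower} and \eqref{slope},
\[
1-B(k+a,w)\geq1-B(k,w)\geq q\,e^{-2a}\big(1-B(k+a,v')\big).
\]
Suppose that $w=v'+\delta$ with $\delta>0$. For $u\geq v'$ we have
$d(k+a,u)\geq0$ and $d(k+a,u+\delta)\geq d(k+a,u)+\delta/2$. By \eqref{BS} the
left side is then at most $e^{-\delta^2/8}(1-B(k+a,v'))$. Hence
$\delta^2\leq16a+8\log(1/q)$.

(2) Let $v'=\min(v,\sqrt{2k})$. Since $p_t$ is non-increasing in $k$,
\eqref{tower} gives $B(k,w)\geq qB(k+a,v')$. Suppose that $w=v'-\eta-\delta$
with $\delta>0$, so that $v'>0$. For $0<u\leq w$ we have
\[
-d(k,u)=y+\frac{y^2}{2u},\qquad\text{where } y=\sqrt{2k}-u\geq\delta .
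\]
Passing from $(k,u)$ to $(k+a,u+\eta+\delta)$ replaces $y$ by $y-\delta$ and
increases $u$. Therefore
\[
0\leq-d(k+a,u+\eta+\delta)\leq-d(k,u)-\delta ,
\]
and \eqref{BS} yields $B(k+a,v')\geq e^{\delta^2/2}B(k,w)$. Hence
$\delta^2\leq2\log(1/q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ross}(1)]
Write $x_j=\xi_{jh}$ and $w=w_0$. We know that $0=x_0\leq x_1\leq x_2\leq x_3$.
Let $\tau$ run through the large multiples of $h$, so that only countably many
null sets occur.

\emph{Step 1. The smallest possible shift is always the same.} Let
$j\in\{0,1,2\}$, let $G\in\F_{jh}$ have positive probability, and let
$\alpha\geq0$ be the essential infimum of $x_{j+1}-x_j$ on $G$.
Lemma~\ref{atm}(2) gives on $G$
\[
w(0,\tau+h)+x_j\sqrt{\tau+h}\geq w(0,\tau)+(x_j+\alpha)\sqrt\tau-\sqrt{8\log2}.
\]
Lemma~\ref{atm}(1) with $A=G\cap\{x_{j+1}-x_j\leq\alpha+\eps\}$ gives, with
positive probability,
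\[
w(0,\tau+h)+x_j\sqrt{\tau+h}\leq
w(0,\tau)+(x_j+\alpha+\eps)\sqrt\tau+\sqrt{8\log(1/q)} .
\]
As $\eps>0$ is arbitrary,
\begin{equation}\label{alpha}
\alpha=\lim_{\tau\to\infty}\frac{w(0,\tau+h)-w(0,\tau)}{\sqrt\tau}.
\end{equation}
So $\alpha$ depends neither on $j$ nor on $G$.

\emph{Step 2. No larger shift is possible.} Let $j\in\{0,1\}$ and assume that
$x_j$ is deterministic. We claim that $x_{j+1}=x_j+\alpha$. Otherwise there are
numbers $\eps>0$ and $y\geq x_j+\alpha+3\eps$ such that
$G=\{y\leq x_{j+1}<y+\eps\}$ has positive probability. By Step~1 so does
\[
A=G\cap\{x_{j+2}\leq y+\alpha+2\eps\}.
\]
Choose $a$ so large that both $G\cap\{|\log R_{jh,(j+1)h}|\leq a\}$ and
$A\cap\{|\log R_{(j+1)h,(j+2)h}|\leq a\}$ have positive probability. The
continuous function $k\mapsto\sqrt{2k}-w(k+a,\tau)$ is non-positive at $0$ and
tends to infinity. Hence there is $k=k(\tau)>0$ with
\[
w(k+a,\tau)+y\sqrt\tau=\sqrt{2k}.
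\]
Apply Lemma~\ref{key}(2) with $s=jh$, the event $G$ and $v=\sqrt{2k}$. Apply
Lemma~\ref{key}(1) with $s=(j+1)h$, the event $A$ and
$v=\sqrt{2k}+(\alpha+2\eps)\sqrt\tau$, noting that here $\{q>0\}\subset G$. We
obtain finite constants $M,M'$, independent of $\tau$, with
\begin{align*}
w(k,\tau+h)+x_j\sqrt{\tau+h}&\geq\sqrt{2k}-M,\\
w(k,\tau+h)+y\sqrt{\tau+h}&\leq\sqrt{2k}+(\alpha+2\eps)\sqrt\tau+M'.
\end{align*}
Subtraction gives $\eps\sqrt\tau\leq M+M'$, which fails for large $\tau$. This
proves the claim, and so $x_1=\alpha$ and $x_2=2\alpha$.

\emph{Step 3. The deterministic shift vanishes.} By Lemma~\ref{atm} with
$A=G=\Omega$, the deterministic differences
$w_{jh}(0,\tau+h)^2-w_{(j+1)h}(0,\tau)^2$, $j=0,1$, are bounded in $\tau$. If
$\alpha>0$, then $w(0,\tau)$ is of exact order $\tau^{3/2}$ by \eqref{alpha}.
Factoring the differences of squares we find
\begin{align*}
w(0,\tau+h)-w(0,\tau)-\alpha\sqrt\tau&=O(\tau^{-3/2}),\\
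w(0,\tau+h)+\alpha\sqrt{\tau+h}-w(0,\tau)-2\alpha\sqrt\tau&=O(\tau^{-3/2}).
\end{align*}
But the left sides differ by
$\alpha(\sqrt{\tau+h}-\sqrt\tau)\sim\alpha h/(2\sqrt\tau)$. Hence $\alpha=0$.
\end{proof}

\subsection{Short maturities}

Now $\xi$ is not known to be monotone, and we distinguish between bounded and
unbounded sets of states. The following lemma treats the bounded case for
\eqref{P} and \eqref{V} at once. The idea is that at short maturities a shift
can change only the diffusion part of $S$, whereas in the presence of jumps it
would move out-of-the-money prices by more than a diffusion can.

\begin{lemma}\label{bounded}
Let time be continuous, and let one of \eqref{P} and \eqref{V} hold for all
$t\geq0$, $k\in\R$ and $\tau\leq\tau_1$. If $\X$ is bounded, then $\X=\{0\}$.
\end{lemma}

\begin{proof}
Suppose not. Let $\Sigma^+$ and $\Sigma^-$ be the surfaces belonging to the
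largest and the smallest state, and $w^\pm=\sqrt\tau\,\Sigma^\pm$. Then
$\Sigma^+=H(\Sigma^-)$, where $H(\sigma)=\sigma+\lambda$ or
$H(\sigma)=\sqrt{\sigma^2+\lambda^2}$ for some $\lambda>0$. In both cases
\begin{equation}\label{gap}
(w^-)^2+\lambda^2\tau\leq(w^+)^2\leq(w^-+\lambda\sqrt\tau)^2 .
\end{equation}
The put prices belonging to $w^\pm$ are pointwise limits of put prices of the
model, so they are convex in the strike and non-decreasing in $\tau$. Since
$w^\pm-w_0$ is bounded in $k$, we have $\sqrt{2|k|}-w^\pm\to\infty$ as
$|k|\to\infty$. By \eqref{parabola} and put-call symmetry they are therefore
the put prices of laws $\mu^\pm_\tau$ on $(0,\infty)$ with mean one.

Write $\preceq$ for the convex order, which for such laws is the order of put
prices, and $\mu\nu$ for the law of a product of independent factors. The
conditional law of $R_{t,t+h}$ given $\F_t$ lies between $\mu_h^-$ and
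$\mu_h^+$. By successive conditioning, that of $R_{t,t+nh}$ lies between
$(\mu_h^-)^n$ and $(\mu_h^+)^n$. Passing to the extreme states we get
\begin{equation}\label{order}
(\mu_h^-)^{\lfloor\tau/h\rfloor}\preceq\mu_\tau^-\preceq\mu_\tau^+\preceq
(\mu_h^+)^{\lceil\tau/h\rceil},\qquad0<h\leq\tau\leq\tau_1 .
\end{equation}
Put
\[
\theta(k,w)=\int_0^wg(k,v)\,dv,\qquad
\theta^\pm_\tau(k)=\theta(k,w^\pm(k,\tau)),\qquad
D_\tau=\theta^+_\tau-\theta^-_\tau\geq0 .
\]
By \eqref{BS}, $e^{|k|/2}\theta^\pm_\tau(k)$ is the price of an
out-of-the-money put (per unit of strike) or call. It is thus non-increasing in
$|k|$ on each half-line. Taylor's formula with integral remainder, that is, the
spanning formula of \citet*{CM}, gives
\begin{equation}\label{mellin}
\int y^z\,\mu^\pm_\tau(dy)=1+z(z-1)\int_\R e^{-iuk}\theta^\pm_\tau(k)\,dk,
\qquad z=\tfrac12+iu,\ u\in\R .
\end{equation}
Below, $C$ and $C_\eta$ are constants that do not depend on $h$, $\tau$ or $n$.

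\emph{Step 1.} We show that, for every $\eta>0$ and as $h\to0$,
\begin{equation}\label{small}
\int_\R\theta_h^\pm\,dk\leq Ch,\qquad\int_{|k|>\eta}D_h\,dk=o(h).
\end{equation}
By \eqref{order} and \eqref{mellin} with $u=0$,
\[
\Big(1-\frac14\int\theta_h^-\,dk\Big)^{\lfloor\tau_1/h\rfloor}\geq
\int\sqrt y\,\mu^-_{\tau_1}(dy)>0,
\]
which proves the bound for $\theta_h^-$. For $N\geq1$ let
$\rho(u)=1+N+(Nu^2)^{1/3}$ and $\psi_N(u)=\rho(u)\phi(u/\rho(u))$. The function
$\psi_N$ is integrable, and for all $k\in\R$, $w\geq0$ and $\delta>0$,
\begin{equation}\label{incr}
\theta(k,w+\delta)-\theta(k,w)\leq\frac{e^2}N\,\theta(k,w)+\delta\,\psi_N(k/\delta).
\end{equation}
Indeed, if $w+\delta\leq\delta\rho(k/\delta)$, then
$\theta(k,w+\delta)\leq\delta\psi_N(k/\delta)$. Otherwise
$w-N\delta>(N\delta k^2)^{1/3}$, and for
$w-N\delta\leq v\leq w\leq v'\leq w+\delta$ we have
\[
\log\frac{g(k,v')}{g(k,v)}\leq\frac{k^2(v'-v)}{v^3}\leq2 .
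\]
So the integral of $g$ over $[w,w+\delta]$ is at most $e^2/N$ times its
integral over $[w-N\delta,w]$. This proves \eqref{incr}. We use it with
$\delta=\lambda\sqrt h$, as allowed by \eqref{gap}. Integration over $\R$ gives
the bound for $\theta^+_h$. Integration over $|k|>\eta$ gives
$\limsup h^{-1}\int_{|k|>\eta}D_h\,dk\leq C/N$ with $C$ independent of $N$, and
$N$ is arbitrary.

\emph{Step 2.} Next we show that
\begin{equation}\label{square}
\int_{|k|>2\eta}D_\tau\,dk\leq C_\eta\tau^2 .
\end{equation}
Let $h=\tau/n$ and $\nu_j=(\mu_h^+)^j(\mu_h^-)^{n-1-j}$. We compare the put
prices of the outer terms of \eqref{order} by exchanging one factor at a time,
as in Lindeberg's proof of the central limit theorem. This gives
\[
D_\tau(k)\leq\sum_{j=0}^{n-1}\int D_h(k+\log y)\sqrt y\,\nu_j(dy).
\]
By \eqref{mellin} and \eqref{small}, $1-C\tau\leq\int\sqrt y\,d\nu_j\leq1$.
Hence $\int(\sqrt y-1)^2d\nu_j\leq2C\tau$, and so
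$\int_{|\log y|>\eta}\sqrt y\,d\nu_j\leq C_\eta\tau$. It follows that
\[
\int_{|k|>2\eta}D_\tau\,dk\leq n\int_{|k|>\eta}D_h\,dk+n\cdot Ch\cdot C_\eta\tau .
\]
The first term tends to zero as $n\to\infty$, by \eqref{small}, and
\eqref{square} follows.

\emph{Step 3.} We deduce that there are no jumps, in the sense that
\begin{equation}\label{lind}
\int_{|k|>\eta}\theta^\pm_\tau\,dk=o(\tau)\qquad\text{as }\tau\to0,
\text{ for every }\eta>0 .
\end{equation}
Let $J=\{2\eta\leq|k|\leq3\eta\}$. Monotonicity and \eqref{small} give
$\theta^+_\tau\leq C\tau/\eta$ on $J$, so $w^+(k,\tau)\to0$ uniformly on $J$.
Since $\partial_v\phi(k/v)=k^2v^{-3}\phi(k/v)$, we have
$\theta(k,w)\leq w^3k^{-2}\phi(k/w)$, and therefore
\[
\frac{\partial\theta(k,w)}{\partial(w^2)}=\frac{g(k,w)}{2w}\geq
\frac{k^2e^{-w^2/8}}{2w^4}\,\theta(k,w).
\]
By the first inequality in \eqref{gap}, $D_\tau\geq\tau\,m(\tau)\,\theta_\tau^-$
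on $J$, where $m(\tau)\to\infty$ as $\tau\to0$. Now \eqref{square} gives
$\int_J\theta^-_\tau\,dk=o(\tau)$. The monotonicity of
$e^{|k|/2}\theta_\tau^-(k)$ bounds the integral over $|k|>3\eta$ by
$(2/\eta)\int_J\theta^-_\tau\,dk$. This proves \eqref{lind} for $\theta^-$, and
\eqref{small} transfers it to $\theta^+$.

\emph{Step 4.} By \eqref{small} there are numbers $\sigma_\pm\geq0$ and a
sequence $h\to0$ along which $h^{-1}\int\theta_h^\pm\,dk\to\sigma_\pm^2/2$.
Along this sequence, \eqref{mellin} and \eqref{lind} give
\[
\int y^z\,\mu_h^\pm(dy)=1+\tfrac12z(z-1)\sigma_\pm^2h+o(h).
\]
So the corresponding transforms of the outer terms of \eqref{order} converge to
$\exp(\frac12z(z-1)\sigma_\pm^2\tau)$, the transforms of lognormal laws. By
L\'evy's continuity theorem, applied in the variable $\log y$, these laws
converge weakly after weighting with $\sqrt y$. The function
$(1\wedge e^ky)/\sqrt y$ is bounded and continuous, so the put prices converge
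too. Thus \eqref{order} implies
\begin{equation}\label{squeeze}
\sigma_-\leq\Sigma^-(k,\tau)\leq\Sigma^+(k,\tau)\leq\sigma_+
\qquad\text{for all }k\in\R,\ \tau\leq\tau_1 .
\end{equation}
By a change of variables,
\[
\frac1h\int\theta_h^\pm\,dk=\int_\R\int_0^{\Sigma^\pm(u\sqrt h,\,h)}
\phi(u/\sigma)e^{-h\sigma^2/8}\,d\sigma\,du .
\]
The right side has the same limit $\sigma_\pm^2/2$ when the upper bound of the
inner integral is replaced by $\sigma_\pm$. In view of the one-sided bounds
\eqref{squeeze}, this forces $\Sigma^\pm(u\sqrt h,h)\to\sigma_\pm$ in Lebesgue
measure on $0\leq u\leq1$. Hence $\sigma_+=H(\sigma_-)$. Then \eqref{squeeze}
gives $H(\Sigma^-)\leq H(\sigma_-)$, so $\Sigma^-\equiv\sigma_-$.

Consequently every $\Sigma_t$ is constant on $\R\times(0,\tau_1]$. By
Lemma~\ref{flat}, $\xi_{s+h}=\xi_s$ for all $s$ and all $h\leq\tau_1/3$. So
$\X=\{0\}$, a contradiction.
\end{proof}

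\begin{proof}[Proof of Theorem~\ref{ross}(2)]
By Lemma~\ref{bounded} it remains to exclude that $\X$ is unbounded above.
Assume that it is. For fixed $k$, \eqref{BS} gives
\begin{equation}\label{mills}
e^{-k/2}(1-B(k,w))=\int_w^\infty g(k,v)\,dv\sim\frac{4\phi(0)}we^{-w^2/8}
\qquad\text{as }w\to\infty .
\end{equation}
The inequalities \eqref{slope} hold in every state $x$. Together with
\eqref{mills} they show that
\[
(w_0(k,\tau)+x\sqrt\tau)^2-(w_0(0,\tau)+x\sqrt\tau)^2
\]
stays bounded as $x\to\infty$ in $\X$. Hence all smiles with $\tau\leq\tau_1$
are flat.

Fix $h\leq\tau_1/3$ and put $b=\Sigma_0(2h)-\Sigma_0(h)$ and
$c=\Sigma_0(3h)-\Sigma_0(h)$. For $s\geq0$ let $y=\Sigma_s(h)$ and
$Y=\Sigma_{s+h}(h)\geq0$, and write $E_s$, $\Var_s$ for moments given $\F_s$.
Lemma~\ref{flat} with $\tau=h$ and $\tau=2h$ gives
\[
E_sY^2=y^2+4by+2b^2,\qquad E_s(Y+b)^2=y^2+3cy+\tfrac32c^2,\qquad
\Var_s(Y^2)\leq16y^2/h .
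\]
There is a sequence of pairs $(s,\omega)$ at which these relations hold and
$y\to\infty$. Along it
\[
\Var_sY\leq E_s\big(Y-\sqrt{E_sY^2}\big)^2\leq\Var_s(Y^2)/E_sY^2
\]
is bounded, so $E_sY=y+2b+o(1)$. Subtracting the first relation from the second
we get
\[
2by+5b^2+o(1)=(3c-4b)y+\tfrac32c^2-2b^2 .
\]
Thus $c=2b$ and $7b^2=6b^2$, that is, $b=c=0$. By Lemma~\ref{flat},
$\xi_{s+h}=\xi_s$ for all $s$ and all $h\leq\tau_1/3$. This contradicts the
unboundedness of $\X$.
\end{proof}

\section{Parallel shifts of Implied Variance}

\begin{theorem}\label{variance}
Let time be continuous. Then \eqref{V} holds for all $t$, $k$ and $\tau$ if and
only if $\log S$ has independent increments with respect to $(\F_t)$ and one of
the following is true.
\begin{enumerate}
\item The increments are stationary. In this case $\xi=0$.
\item The increments are Gaussian and $\Var(\log S_t)=at+bt^2$ for some
$a\geq0$ and $b>0$. In this case $\Sigma_t(k,\tau)^2=a+b\tau+2bt$.
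\end{enumerate}
In particular the shift is never random, and it vanishes if the initial surface
is bounded or has a smile that is not flat.
\end{theorem}

\begin{proof}
Both types of models clearly satisfy \eqref{V}. Conversely, assume \eqref{V}.
If $\X$ is bounded, Lemma~\ref{bounded} leads to case (1). So let $\X$ be
unbounded, and recall that $\xi$ is non-negative and non-decreasing. For a
state $x$ put
\[
u_x(k,\tau)=e^{-k/2}\Big(1-B\big(k,\sqrt{w_0(k,\tau)^2+x\tau}\big)\Big).
\]
Since $w_{s+\tau}(\cdot,h)^2\geq\xi_{s+\tau}h\geq\xi_sh$, \eqref{tower} gives
\[
p_s(k,\tau+h)\geq E\big(B(k+\log R_{s,s+\tau},\sqrt{\xi_sh})\,\big|\,\F_s\big)
=\int p_s(k+\log y,\tau)\,L(dy),
\]
where $L$ is the lognormal law with mean one and log-variance $\xi_sh$. With a
standard normal variable $Z$, this reads
\begin{equation}\label{heat}
u_x(k,\tau+h)\leq e^{-xh/8}\,E\,u_x(k+\sqrt{xh}\,Z,\tau)
\end{equation}
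for $x=\xi_s$. Both sides are continuous in $x$, so \eqref{heat} holds for all
$x\in\X$, $k$, $\tau$ and $h$.

Fix $\tau$ and $\delta>0$, take $h=\delta/x$, and let $x\to\infty$ in $\X$. Put
\[
f(k)=e^{-w_0(k,\tau)^2/8},\qquad n_x=4\phi(0)(x\tau)^{-1/2}e^{-x\tau/8}.
\]
Mills' inequality gives $u_x(\cdot,\tau)\leq n_x$. By \eqref{mills} and the
right-continuity of $w_0(k,\cdot)$, which is inherited from $S$,
\[
u_x(k,\tau)/n_x\to f(k),\qquad u_x(k,\tau+\delta/x)/n_x\to e^{-\delta/8}f(k).
\]
Dominated convergence in \eqref{heat} yields $f(k)\leq Ef(k+\sqrt\delta Z)$ for
all $k$ and $\delta$. So for a Brownian motion $W$ the process $f(W)$ is a
bounded continuous submartingale, and it converges. As $W$ is recurrent, $f$ is
constant. Thus all smiles are flat.

Let $v(\tau)=w_0(\tau)^2$. Lemma~\ref{flat} with $s=0$ gives
$\tau^2\Var\xi_t\leq16v(t)$ for all $\tau$, so $\xi_t$ is deterministic. It also
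gives
\[
v(t+\tau)=v(t)+v(\tau)+\tau\xi_t .
\]
By symmetry in $t$ and $\tau$ we have $\xi_t=2bt$, where $b>0$ as $\X$ is
unbounded. The function $v(\tau)-b\tau^2$ is additive and right-continuous, so
it equals $a\tau$, and $a\geq0$ because $v\geq0$. The conditional laws of the
increments of $\log S$ are now deterministic and Gaussian, which is case (2).
\end{proof}

\section{The wings of the Long Smile never rise}

We now drop the assumption of parallel shifts. Time may be discrete or
continuous. At long maturities a smile is visible only if the log-moneyness is
scaled with $\tau$, see for instance \citet*{GL}. We say that the \emph{long
smile} exists at time $t$ and at $y\in\R$ if, almost surely, $\Sigma_t(k,\tau)$
converges to a limit $\sigma_t(y)$ as $\tau\to\infty$ and $k/\tau\to y$.

\begin{theorem}\label{smile}
If $\sigma_s(y)$ and $\sigma_t(y)$ exist and $s<t$, then
\[
\min\big(\sigma_t(y),\sqrt{2|y|}\big)\leq\sigma_s(y)\leq
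\max\big(\sigma_t(y),\sqrt{2|y|}\big)\quad\text{a.s.}
\]
So the long smile can never fall where it lies above $\sqrt{2|y|}$, and it can
never rise where it lies below $\sqrt{2|y|}$.
\end{theorem}

\begin{proof}
By put-call symmetry in Lemma~\ref{key} we may assume $y\geq0$. For rational
$c\geq0$ and $a,n\in\mathbb N$ let
\[
A=\{w_t(y\tau+a,\tau)\geq c\sqrt\tau\text{ for all integers }\tau\geq n\}.
\]
On $A\cap\{|\log R_{s,t}|\leq a\}$ we have $q>0$ a.s., so Lemma~\ref{key}(2)
gives $\sigma_s(y)\geq\min(c,\sqrt{2y})$ there. As $a$ and $n$ vary, these
events cover $\{\sigma_t(y)>c\}$. This proves the first inequality. The second
follows in the same way from Lemma~\ref{key}(1).
\end{proof}

The next theorem needs no limits. It says that a uniform rise of the long end,
even at a single date, forces an extremely fast collapse of the underlying.

\begin{theorem}\label{cubic}
Let $h>0$ and suppose that, with positive probability,
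\[
\liminf_{n\to\infty}\ \inf_{k\geq0}\big(\Sigma_h(k,nh)-\Sigma_0(k,nh)\big)>0 .
\]
Then $\liminf_nQ(\log S_{nh}\leq-\delta n^3)>0$ for some $\delta>0$.

Consequently, if $\tau^{-3}\log S_\tau\to0$ in probability and
$\Sigma_h(k,\tau)-\Sigma_0(k,\tau)$ converges a.s.\ to a random variable $\xi$
as $\tau\to\infty$, uniformly in $k$, then $\xi=0$ a.s.
\end{theorem}

\begin{proof}
There are $\eps>0$, $n_0$ and an event $A\in\F_h$ of positive probability on
which $w_h(k,nh)\geq w_0(k,nh)+\eps\sqrt n$ for all $k\geq0$ and $n\geq n_0$.
Choose $a$ with $Q(A\cap\{|\log S_h|\leq a\})>0$. Lemma~\ref{key}(2) with $s=0$
gives a constant $M$ such that
\[
w_0(k,(n+1)h)\geq\min\big(w_0(k+a,nh)+\eps\sqrt n,\sqrt{2k}\big)-M .
\]
Enlarge $n_0$ so that $\eps\sqrt{n_0}\geq M$. By induction on $n\geq n_0$, for
all $k\geq0$,
\[
w_0(k,nh)\geq\min(L_n,\sqrt{2k}-M),\qquad
L_n=\sum_{j=n_0}^{n-1}(\eps\sqrt j-M)\sim\tfrac23\eps n^{3/2}.
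\]
Take $k=\delta n^3$ with $0<\delta<2\eps^2/9$. For large $n$,
\[
Q(\log S_{nh}\leq-k)\geq p_0(k,nh)\geq B(k,\sqrt{2k}-M),
\]
and the right side tends to $\Phi(-M)>0$ by \eqref{parabola}. In the second
statement this gives $\xi\leq0$, and Lemma~\ref{atm}(3) gives $\xi\geq0$.
\end{proof}

\section{Comments}

Theorem~\ref{cubic} applies to factor models of the form
$\Sigma_t=\Sigma_0+\xi_t+\sum_{i=1}^m\eta^i_t\,e_i$, where the loadings
$e_i(k,\tau)$ tend to zero as $\tau\to\infty$, uniformly in $k$. Whatever the
dynamics of the $\eta^i$, such a model has no level factor $\xi$ if
$\tau^{-3}\log S_\tau\to0$ in probability. The exponent $3$ cannot be improved,
and one date does not suffice in Theorem~\ref{ross}(1).

\begin{example}
Put $v(\tau)=\tau$ on $[0,1]$ and
$v(\tau+1)=1+(\sqrt{v(\tau)}+\sqrt\tau)^2$ for $\tau>0$. This function is
continuous and increasing, and $v(\tau)\sim\frac49\tau^3$. For a Brownian
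motion $W$ let $S_t=\exp(W_{v(t)}-v(t)/2)$. Then $\Sigma_1=\Sigma_0+1$ for all
$k$ and $\tau$, and $\tau^{-3}\log S_\tau\to-2/9$.
\end{example}

Both movements allowed by Theorem~\ref{smile} occur.

\begin{example}
Let $S$ be constant up to time $1$. At that time a fair coin selects one of two
volatilities $0<\underline\sigma<\overline\sigma$, with which $S$ follows the
Black-Scholes model from then on. By Lemma~\ref{key}, $\sigma_0(y)$ is the
median of $\underline\sigma$, $\sqrt{2|y|}$ and $\overline\sigma$. At time $1$
the long smile is flat. Either its centre has risen or its wings have fallen.
\end{example}

The obstruction to parallel shifts lies in the smile and not in the term
structure, as the analogue of the example of \citet*{ISW} shows.

\begin{example}
Let $dS_t=S_t\sqrt{r_t}\,dW_t$ with $r_t=r_0+\delta N_t$, where $r_0,\delta>0$
and $N$ is a Poisson process of intensity $\lambda$, independent of $W$. The
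variance swap curve
\[
\frac1\tau E\Big(\int_t^{t+\tau}r_u\,du\,\Big|\,\F_t\Big)=r_t+\frac{\lambda\delta\tau}2
\]
moves by random parallel shifts. By Theorems~\ref{ross} and~\ref{variance},
neither the implied volatility nor the implied variance does.
\end{example}

Theorem~\ref{ross} allows either the dates or the maturities to be bounded. We
do not know whether it remains true when both are bounded, nor whether
Theorem~\ref{variance} has a counterpart in discrete time.

\end{document}
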